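\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A sharp count of bound states]{A sharp count of bound states for two-particle Hamiltonians on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(k)$ be the energy operator of two particles on $\Z^d$, $d\ge1$, with total quasi-momentum $k$. We assume that the free one-particle Hamiltonians generate positivity improving semi-groups and that the interaction is non-zero and vanishes at infinity. Let $M$ be the total number of bound states, threshold eigenstates and virtual levels of $h(0)$ at or below the bottom of its essential spectrum. We prove that if $M\ge1$, then for every $k\ne0$ the operator $h(k)$ has at least $\lfloor M/2\rfloor+1$ eigenvalues below its threshold. This bound is attained for every finite $M$ and every $d$, even by particles with equal dispersion relations.
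\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how many bound states a pair of lattice particles must have at non-zero quasi-momentum, given the spectrum of the pair at rest.

On a lattice the relative motion of two particles is governed by an operator $h(k)$ that depends on the total quasi-momentum $k$. Albeverio, Lakaev, Makarov and Muminov \cite[Theorem 5.4]{ALMM} showed that this dependence favours binding. They worked on $\Z^3$, with twice differentiable, conditionally negative definite dispersion relations having non-degenerate minima, and with an interaction whose Fourier transform is continuous. They proved that if $h(0)$ has a threshold eigenvalue or a virtual level, then $h(k)$, $k\neq0$, has at least one eigenvalue below its essential spectrum.

Let $N(k)$ be the number of such eigenvalues, and let $M$ be $N(0)$ plus the number of threshold states of $h(0)$ (Definition \ref{def}). The natural strengthening of the theorem of \cite{ALMM} is
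\begin{equation}\label{naive}
N(k)\ge M,\qquad k\ne0 .
\end{equation}
A special case, that $N(k)$ is at least the multiplicity of the threshold eigenvalue, is asserted in \cite[Remark 5.5]{ALMM}. For the standard Laplacian, results in the direction of \eqref{naive} are known (see, e.g., \cite{ALA}, \cite{AKU}, \cite{LAL}; see also \cite{LK} for fermions). Lakaev, Bach and de Siqueira Pedra \cite{LBP} obtained such results for two bosons on $\Z^d$ with a general dispersion relation and a summable attractive potential. Their threshold analysis takes place in a region of quasi-momenta where the two-particle dispersion relation is symmetric about its minimum point.

We show that without this symmetry \eqref{naive} is false, and we find the optimal substitute. The main result, Theorem \ref{main}, states that
\begin{equation}\label{sharp}
N(k)\ge \lfloor M/2\rfloor+1,\qquad k\ne0,\quad M\ge1 .
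\end{equation}
It holds in every dimension. It needs no smoothness of the dispersion relations, and no sign condition or rate of decay for the interaction. Theorem \ref{opt} shows that equality occurs for every finite $M$ and every $d$. Thus \eqref{naive} always holds for $M\le2$, and it can fail for each finite $M\ge3$. We also compare the binding energies of the excited states (Theorem \ref{main0}).

As in \cite{ALMM}, we start from real functions multiplied by a plane wave. Linear combinations of these lead to the bound $\lceil M/2\rceil$. To reach \eqref{sharp} we rotate the positive and negative parts of a real function by opposite phases and apply the Borsuk--Ulam theorem. The splitting into these parts is borrowed from Courant's nodal domain argument, and odd maps of spheres are the classical tool behind Krasnosel'skii's genus. A related topological argument is used for a different spectral comparison in \cite{DHLZ}. Our treatment of the threshold uses the null sequences and Hardy weights of criticality theory (see \cite{KPP}).

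Section 2 contains the hypotheses and the basic comparison of eigenvalue counts. Section 3 deals with the threshold. In Section 4 we reduce the two-particle problem to the setting of Section 2, and in Section 5 we state the main results and prove the lower bounds. The extremal examples are constructed in Appendices \ref{AppA} and \ref{AppB}.

\section{The one-particle Hamiltonian}

\subsection{Dispersion relations}
Let $\T^d=(\R/2\pi\Z)^d$, with Haar measure $dp$ of total mass one. For $f\in\ell^2(\Z^d)$ put
$$\tilde f(p)=\sum_xf(x)e^{-\ri(p,x)},\qquad (T_sf)(x)=f(x+s),\qquad \nabla_s=T_s-I.$$
A bounded function $F$ on $\T^d$ is identified with the operator $\tilde f\mapsto F\tilde f$, so that $e^{\ri(p,s)}$ is $T_s$. Functions on $\Z^d$ act by multiplication.

For a bounded self-adjoint operator $A$ we write $A[f]=(Af,f)$. We denote by $\nu(z,A)$ the rank of its spectral projection for $(-\infty,z)$, and put $\nu(A)=\nu(0,A)$. Equivalently, $\nu(z,A)$ is the maximal dimension of a subspace on which $A-z$ is negative definite.

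\begin{hypothesis}\label{hyp}
The dispersion relation has the form
\begin{equation}\label{disp}
\varepsilon(p)=\sum_{s\in\Z^d\setminus\{0\}}a(s)\bigl(1-\cos(p,s)\bigr),\qquad a(s)=a(-s)\ge0,\quad \sum_sa(s)<\infty,
\end{equation}
and $\varepsilon(p)>0$ for $p\ne0$. The potential $v:\Z^d\to\R$ tends to zero at infinity and is not identically zero.
\end{hypothesis}

Up to an additive constant, these $\varepsilon$ are exactly the real continuous conditionally negative definite functions with a unique minimum (see \cite[Section 2.2]{ALMM}). The positivity of $\varepsilon$ off the origin means that $\{s:a(s)>0\}$ generates $\Z^d$. The one-particle Hamiltonian is $h=\varepsilon+v$. We have
\begin{equation}\label{kato}
\varepsilon[f]=\frac12\sum_sa(s)\|\nabla_sf\|^2,\qquad\text{and hence}\qquad h[\,|f|\,]\le h[f].
\end{equation}

\subsection{Hamiltonians with complex hopping}
Let $c(-s)=\overline{c(s)}$ and $|c(s)|\le a(s)$ for $s\neq0$. Put
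\begin{equation}\label{hc}
h_c=\sum_sc(s)(I-T_s)+v,\qquad D=\sum_s\bigl(a(s)-\re c(s)\bigr)(I-T_s)\ge0,
\end{equation}
and $h'=h-\frac12D$. The operator $h'$ has the same form as $h$, with the non-negative weights $(a+\re c)/2$. So it satisfies \eqref{kato} as well. For real $f$ the numbers $(T_sf,f)$ are real and even in $s$, whence
\begin{equation}\label{real}
h_c[f]=h[f]-D[f].
\end{equation}

\begin{lemma}\label{rot}
Assume Hypothesis \ref{hyp}. For real $f\in\ell^2(\Z^d)$ and $t\in\R$,
$$h_c\bigl[f\cos t+\ri|f|\sin t\bigr]\le h'[f].$$
\end{lemma}

\begin{proof}
Write $f=f_+-f_-$ with $f_\pm=\max(\pm f,0)$. The function on the left is $\psi=e^{\ri t}f_+-e^{-\ri t}f_-$. Since $f_+$ and $f_-$ are non-negative and have disjoint supports,
$$|(h_cf_+,f_-)|\le\sum_sa(s)(T_sf_+,f_-)=-(hf_+,f_-).$$
Together with \eqref{real} this gives
\begin{align*}
h_c[\psi]&\le h[f_+]+h[f_-]-2(hf_+,f_-)-D[f_+]-D[f_-]\\
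&=h[f]-D[f_+]-D[f_-].
\end{align*}
Finally, $D[f]\le2D[f_+]+2D[f_-]$ because $D\ge0$.
\end{proof}

We use the Borsuk--Ulam theorem in the following form \cite[Theorem 2.1.1]{Mat}: a continuous odd map $S^m\to\R^l$ with $l\le m$ has a zero.

\begin{proposition}\label{BU}
Assume Hypothesis \ref{hyp}. If $z\in\R$ and $\nu(z,h')\ge m\ge1$, then
$$\nu(z,h_c)\ge\lfloor m/2\rfloor+1 .$$
\end{proposition}

\begin{proof}
The operator $h'$ commutes with complex conjugation. Hence there is an $m$-dimensional real space $W$ of real functions such that $h'[f]<z$ on its unit sphere $S$. Fix $f_0\in S$. For $f\in S$ and $t\in[-\pi,\pi]$ define the unit vector
$$
\Psi(f,t)=\begin{cases}
f\cos t+\ri|f|\sin t,&|t|\le\pi/2,\\
\ri\,\sgn(t)\,\bigl|f\sin t+\ri f_0\cos t\bigr|,&\pi/2\le|t|\le\pi .
\end{cases}
$$
The two formulas agree for $|t|=\pi/2$. Moreover, $\Psi(f,\pm\pi)=\pm\ri|f_0|$ does not depend on $f$, and $\Psi(-f,-t)=-\Psi(f,t)$. Therefore $\Psi$ is a continuous odd function of the point
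$$\bigl(f\cos(t/2),\sin(t/2)\bigr)\in S^m\subset W\oplus\R.$$

We claim that $h_c[\Psi]<z$ everywhere. For $|t|\le\pi/2$ this follows from Lemma \ref{rot}. Otherwise let $g=f\sin t+\ri f_0\cos t$. By \eqref{real}, and by \eqref{kato} for $h'$,
$$h_c[\Psi]=h_c[\,|g|\,]\le h'[\,|g|\,]\le h'[g]=h'[f]\sin^2t+h'[f_0]\cos^2t<z .$$

Let $P$ be the spectral projection of $h_c$ for $(-\infty,z)$. We may assume that its rank $l$ is finite. By the claim, $P\Psi$ is a continuous odd map from $S^m$ to $\C^l=\R^{2l}$ without zeros. Hence $2l>m$.
\end{proof}

\section{Virtual levels and threshold eigenvalues}

Under Hypothesis \ref{hyp} the essential spectrum of $h$ begins at $0$, and the Birman--Schwinger operator at the threshold need not exist. We therefore count the bound states that are present after an arbitrarily weak attractive perturbation.

\begin{definition}\label{def}
Put $M(h)=\min_w\nu(h-w)$, where $w$ runs over the strictly positive functions on $\Z^d$ that tend to zero at infinity. The value $\infty$ is allowed.
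\end{definition}

The next lemma shows that $M(h)$ counts all threshold states in the usual sense.

\begin{lemma}\label{count}
Assume Hypothesis \ref{hyp}. Then $M(h)\ge\nu(h)+\dim\Ker h$. Suppose in addition that $v$ has a bounded Fourier transform $\tilde v$, and let
$$\cK=\{\phi\in L^1(\T^d):\ \varepsilon\phi+\tilde v*\phi=0\}.$$
Then $M(h)\ge\nu(h)+\dim\cK$.
\end{lemma}

In the setting of \cite{ALMM}, the map $\phi\mapsto\varepsilon\phi$ identifies $\cK$ with the space $\Ker(G(\varepsilon(0))+I)$ used there to define virtual levels and threshold eigenvalues.

\begin{proof}
The first claim holds because $h-w$ is negative definite on the spectral subspace of $h$ for $(-\infty,0]$.

For the second we may assume that the negative spectral subspace $X$ of $h$ has finite dimension. Let $L\subset\cK$ be a finite-dimensional subspace. For $\phi\in L$ the function $\varepsilon\phi=-\tilde v*\phi$ is bounded. So $\phi_j=\phi\,1_{\{\varepsilon>1/j\}}$ is bounded, and $\phi_j\to\phi$ in $L^1$. In the momentum representation
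$$h\phi_j=-\varepsilon\phi\,1_{\{\varepsilon\le1/j\}}+\tilde v*(\phi_j-\phi).$$
Thus $\|h\phi_j\|_2\to0$ and $|h[\phi_j]|\le\|\tilde v\|_\infty\|\phi_j-\phi\|_1\|\phi\|_1\to0$.

Let $f_\phi$ and $f_{\phi,j}$ be the inverse Fourier transforms of $\phi$ and $\phi_j$. Choose a finite set $\Lambda\subset\Z^d$ such that $\phi\mapsto f_\phi|_\Lambda$ is injective on $L$. Given $w>0$, the Hermitian forms $(g,\phi)\mapsto(h-w1_\Lambda)[g+f_{\phi,j}]$ on $X\oplus L$ converge to
$$h[g]-\sum_{x\in\Lambda}w(x)|g(x)+f_\phi(x)|^2 ,$$
which is negative definite. They are therefore negative definite for large $j$, and $\nu(h-w)\ge\dim X+\dim L$.
\end{proof}

Lowering the kinetic energy in a single direction is enough to bind all these states.

\begin{proposition}\label{bind}
Assume Hypothesis \ref{hyp}. For every $s\ne0$ and $\kappa>0$,
$$\nu(h-\kappa\nabla_s^*\nabla_s)\ge M(h).$$
\end{proposition}

\begin{proof}
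Write $\nabla=\nabla_s$ and $A=h-\kappa\nabla^*\nabla$. We may assume that $\nu(A)<\infty$, and then $\nu(h)<\infty$. Let $Y$ be the spectral subspace of $A$ for $[0,\infty)$. On $Y$ both terms of $h[f]=A[f]+\kappa\|\nabla f\|^2$ are non-negative. We claim that
\begin{equation}\label{null}
f_j\in Y,\quad h[f_j]\to0\qquad\Longrightarrow\qquad f_j(x)\to0\quad\text{for all }x\in\Z^d .
\end{equation}

Granting this, for every $x$ there is $C_x\geq0$ with $|f(x)|^2\le C_xh[f]$ on $Y$. Enumerate the lattice as $x_1,x_2,\dots$ and put $w(x_i)=2^{-i}/(1+C_{x_i})$. Then $(h-w)[f]\ge0$ on $Y$, so $M(h)\le\nu(h-w)\le\nu(A)$, as required.

We prove \eqref{null}; limits of vectors are in the norm of $\ell^2$. We have $\nabla f_j\to0$ and $\|Af_j\|^2\le\|A\|A[f_j]\to0$. Hence $hf_j\to0$. The identity
\begin{equation}\label{comm}
(\nabla hf-h\nabla f)(x)=\bigl(v(x+s)-v(x)\bigr)f(x+s)
\end{equation}
shows that its right-hand side tends to zero for $f=f_j$. It then also does so for $f=u_j:=|f_j|$. Since $v$ is not $s$-periodic, there is a point $y_0$ with $u_j(y_0)\to0$. Moreover, $\|\nabla u_j\|\le\|\nabla f_j\|$, so \eqref{comm} shows that $g_j=hu_j$ satisfies $\nabla g_j\to0$.

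Let $P$ be the negative spectral projection of $h$. It has finite rank, so $-h[Pu_j]\le C\|Pg_j\|^2$ with $C$ independent of $j$. By \eqref{kato},
$$\|(I-P)g_j\|^2\le\|h\|\bigl(h[u_j]-h[Pu_j]\bigr)\le\|h\|\bigl(h[f_j]+C\|Pg_j\|^2\bigr).$$
Thus
\begin{equation}\label{cpt}
\|g_j\|^2\le C'\|Pg_j\|^2+o(1).
\end{equation}
Suppose that $\|g_j\|$ is bounded away from zero along a subsequence. Along it, every weak limit point of $g_j/\|g_j\|$ is an $s$-periodic element of $\ell^2$, hence zero. Then $Pg_j/\|g_j\|\to0$, contrary to \eqref{cpt}. So $g_j\to0$.

Now
$$\sum_ra(r)u_j(y+r)=\Bigl(v(y)+\sum_ra(r)\Bigr)u_j(y)-g_j(y),$$
and the terms on the left are non-negative. Hence $u_j(y)\to0$ implies $u_j(y+r)\to0$ whenever $a(r)>0$. These $r$ generate $\Z^d$, so starting from $y_0$ we obtain \eqref{null}.
\end{proof}

For the examples we need two facts about a potential $v=-\sum_{x\in\Lambda}\lambda_x\delta_x$, where $\Lambda$ is finite and $\lambda_x>0$. First, $\varepsilon\ge\kappa\nabla_s^*\nabla_s$ for suitable $s$ and $\kappa$, so Proposition \ref{bind} gives
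\begin{equation}\label{rank}
M(h)\le|\Lambda| .
\end{equation}
Second, let $F\ge0$ be continuous on $\T^d$ and let $b>0$. By the Birman--Schwinger principle (see, e.g., \cite[Section XIII.3]{RS}), $\nu(-b,F+v)$ equals the number of positive eigenvalues of the form
\begin{equation}\label{BS}
B_b[\eta]=\int_{\T^d}\frac{|\tilde\eta|^2}{F+b}\,dp-\sum_{x\in\Lambda}\frac{|\eta(x)|^2}{\lambda_x},\qquad\eta\in\C^\Lambda .
\end{equation}
In particular, if $B_0\le0$ on a subspace of codimension $l$, then $\nu(F+v)\le l$.

\section{The two-particle Hamiltonian and its fibers}

\begin{hypothesis}\label{hyp2}
The dispersion relations $\varepsilon_1,\varepsilon_2$, with weights $a_1,a_2$, and the interaction $v$ satisfy Hypothesis \ref{hyp}.
\end{hypothesis}

The two-particle Hamiltonian on $\ell^2(\Z^d\times\Z^d)$ is $\varepsilon_1\otimes I+I\otimes\varepsilon_2+v(x_1-x_2)$. It commutes with simultaneous translations of both particles. As in \cite[Section 4]{ALMM}, it is unitarily equivalent to the direct integral over $k\in\T^d$ of the operators
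$$h(k)=\cE_k+v,\qquad\cE_k(p)=\varepsilon_1(p)+\varepsilon_2(k-p).$$
Since $v$ is compact, the essential spectrum of $h(k)$ begins at $\cE_{\min}(k)=\min_p\cE_k(p)$. The operator $h=h(0)$ satisfies Hypothesis \ref{hyp} with $a=a_1+a_2$.

\begin{lemma}\label{gauge}
Assume Hypothesis \ref{hyp2}. Let $q$ be a minimum point of $\cE_k$, and put
$$c(s)=a_1(s)e^{\ri(q,s)}+a_2(s)e^{\ri(q-k,s)} .$$
Then $h(k)-\cE_{\min}(k)$ is unitarily equivalent to the operator $h_c$ in \eqref{hc}. If $k\ne0$, then $\frac12D\ge\kappa\nabla_s^*\nabla_s$ for some $s\ne0$ and $\kappa>0$.
\end{lemma}

\begin{proof}
Clearly $c(-s)=\overline{c(s)}$ and $|c(s)|\le a(s)$. Conjugation by $e^{\ri(q,x)}$ preserves $v$ and turns $\cE_k-\cE_{\min}(k)$ into
\begin{equation}\label{Ek}
E_k(p):=\cE_k(q+p)-\cE_k(q)=\sum_sc(s)\bigl(1-e^{\ri(p,s)}\bigr).
\end{equation}
For $k\ne0$ we have $\sum_s(a(s)-\re c(s))=\varepsilon_1(q)+\varepsilon_2(k-q)>0$. Choose $s$ with $a(s)>\re c(s)$ and take $\kappa=(a(s)-\re c(s))/4$.
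\end{proof}

\section{Bound states of the fiber operators}

Put $M=M(h(0))$ and $N(k)=\nu(\cE_{\min}(k),h(k))$. Let $b_1(k)\ge b_2(k)\ge\dots$ be the binding energies, that is, the distances to $\cE_{\min}(k)$ of the eigenvalues of $h(k)$ below it, counted with multiplicity. We set $b_j(k)=0$ for $j>N(k)$.

The first theorem extends the ground state inequality of \cite[Theorem 5.3]{ALMM} to excited states.

\begin{theorem}\label{main0}
Assume Hypothesis \ref{hyp2}. If $b_m(0)>0$ and $k\ne0$, then
$$b_{\lfloor m/2\rfloor+1}(k)>b_m(0)\qquad\text{and}\qquad\sum_{j=1}^mb_j(k)>\sum_{j=1}^mb_j(0).$$
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_m$ be real orthonormal eigenfunctions of $h$ with eigenvalues $-b_1(0),\dots,-b_m(0)$. By Lemma \ref{gauge}, $D[f]>0$ for every non-zero $f\in\ell^2$. Hence $\nu(-b_m(0),h')\ge m$, and Proposition \ref{BU} gives the first inequality. By the min-max principle and \eqref{real},
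$$-\sum_{j=1}^mb_j(k)\le\sum_{j=1}^mh_c[f_j]<\sum_{j=1}^mh[f_j],$$
which is the second.
\end{proof}

We now come to the main result.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp2}, and let $1\le M\le\infty$. Then for all $k\in\T^d\setminus\{0\}$,
$$N(k)\ge\lfloor M/2\rfloor+1 .$$
If, in addition, $\cE_k$ is symmetric about one of its minimum points, then $N(k)\ge M$.
\end{theorem}

\begin{proof}
Lemma \ref{gauge} and Proposition \ref{bind} give $\nu(h')\ge M$. Apply Proposition \ref{BU} with $z=0$ and any finite $m\le M$. In the symmetric case $q$ can be chosen so that $E_k$ is even. Then $c$ is real by \eqref{Ek}, so $h_c=h-D\le h'$ and $N(k)\ge\nu(h')$.
\end{proof}

By Lemma \ref{count}, this contains \cite[Theorem 5.4]{ALMM}. The symmetry condition holds for all $k$ in the case of nearest-neighbour hopping with arbitrary masses, since $\cE_k$ is then a constant plus a sum of shifted cosines. In general the first bound cannot be improved.

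\begin{theorem}\label{opt}
Let $d\ge1$ and $m\ge1$. Each of the following situations occurs under Hypothesis \ref{hyp2}, with trigonometric polynomials $\varepsilon_1,\varepsilon_2$ and finitely supported $v\le0$.

\textup{(i)} Let $r\ge0$ be an integer. There are $\varepsilon_1,\varepsilon_2$ such that for every sufficiently small $k=(k_1,0,\dots,0)\ne0$ there is $v$ with
$$N(0)=m,\qquad M=m+r,\qquad N(k)=\lfloor M/2\rfloor+1 .$$
If $d\ge3$, then $\dim\Ker h(0)=r$. If $m=1$, then $v$ does not depend on $k$.

\textup{(ii)} There are $\varepsilon_1=\varepsilon_2$ and $v$ such that $N(0)=M=m$ and $N(k)=\lfloor M/2\rfloor+1$ at $k=(\pi/3,0,\dots,0)$.
\end{theorem}

\begin{proof}
For $M=1$ take $\varepsilon_1=\varepsilon_2$ to be the standard Laplacian and $v=-\lambda\delta_0$ with $\lambda>\max\cE_0$, and use \eqref{rank}. The other cases are treated in Appendices \ref{AppA} and \ref{AppB}.
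\end{proof}

\begin{remark}
The examples with $d=3$ satisfy all hypotheses of \cite{ALMM}. For $m=1$ and $r\ge4$ they have $N(k)<r=\dim\Ker h(0)$, so the estimate in \cite[Remark 5.5]{ALMM} fails. The argument indicated there needs $|\tilde f|$ to be even, and complex linear combinations of real eigenfunctions do not inherit this property. The theorems of \cite{ALMM} are not affected.
\end{remark}

\begin{remark}
Conditional negative definiteness cannot be dropped, even for the existence of one eigenvalue. Let $d=3$, $\omega(p)=\sum_i(1-\cos p_i)$ and $\varepsilon_1=\varepsilon_2=\delta\omega+\omega^2$ with $\delta>0$. Fix $k\in(-\pi,\pi)^3\setminus\{0\}$ and put $S(p)=\omega(k/2+p)+\omega(k/2-p)$. Then $\cE_k(k/2+p)\ge\delta S(p)+S(p)^2/2$, with equality at $p=0$. So $q=k/2$ and
$$E_k(p)\ge S(0)\bigl(S(p)-S(0)\bigr)=2S(0)\sum_i\cos(k_i/2)(1-\cos p_i).$$
As $\delta\to0$, the integral of $1/E_k$ stays bounded, while that of $1/\cE_0$ tends to infinity. By \eqref{BS}, for a weak contact attraction and small $\delta$ we have $N(0)=1$ and $N(k)=0$.
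\end{remark}

\begin{remark}
Theorem \ref{main} concerns the whole fiber. For two bosons one restricts $\cE_k(k/2+p)+v$ to even functions, and then some condition on $k$ is necessary. Take $d=3$, $v=-6(\delta_{e_1}+\delta_{-e_1})$ and
$$\varepsilon_1(p)=\varepsilon_2(p)=\omega(2p_1,p_2,p_3)+\delta(1-\cos p_1).$$
By \eqref{BS}, a bosonic bound state exists exactly when
$$\int\frac{1+\cos2p_1}{\cE_k(k/2+p)-\cE_{\min}(k)}\,dp>\frac16 .$$
For $k=0$ and $\delta\to0$ the integral tends to $\frac16+\int\cos p_1/\omega\,dp>\frac16$. For $k=(\pi,0,0)$ it equals $\int(1-\cos p_1)/(2\omega)\,dp=\frac16$. So for small $\delta$ the bosonic sector has a bound state at $k=0$ and none at $k=(\pi,0,0)$.
\end{remark}

\appendix

\section{Proof of Theorem \ref{opt}\,\textup{(i)}}\label{AppA}

Let $n=m+r-1\ge1$, $\lambda=n(n+1)$ and $\Lambda=\{0,e_1,\dots,ne_1\}$. We first construct $\cE_0$ with a highly degenerate threshold. We then split it into $\varepsilon_1+\varepsilon_2$ so that about half of the threshold states move in the wrong direction.

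\begin{lemma}\label{equi}
There are $\alpha_1,\dots,\alpha_n,\delta>0$ such that the function
$$E(p)=\sum_{s=1}^n\alpha_s(1-\cos sp_1)+\delta\sum_{i=2}^d(1-\cos p_i)$$
satisfies
$$R(x):=\int\frac{1-\cos xp_1}{E(p)}\,dp=\frac1\lambda,\qquad x=1,\dots,n .$$
\end{lemma}

\begin{proof}
First let $\delta=0$ and $\alpha_s=2s$. Expanding the square shows that $E=|P(\zeta)|^2$, where $\zeta=e^{\ri p_1}$ and $P(\zeta)=\sum_{j=1}^n(1-\zeta^j)$. In the closed unit disc $P$ has only the simple zero $\zeta=1$. So for $x\ge1$ the mean of $(1-\zeta^x)/P=(1-\zeta^x)\overline P/E$ over the unit circle equals $1/P(0)=1/n$. Taking real parts, we get
\begin{equation}\label{sys}
\sum_{j=1}^n\bigl(R(x)+R(j)-R(x-j)\bigr)=\frac1n,\qquad x=1,\dots,n,
\end{equation}
where $R$ is even and $R(0)=0$. Subtracting consecutive equations gives
$$n\bigl(R(x+1)-R(x)\bigr)=R(x)-R(n-x),\qquad1\le x\le n-1 .$$
If $\Delta$ is the largest modulus of these increments of $R$, then $n\Delta\le(n-2)\Delta$. Thus $R$ is constant on $\{1,\dots,n\}$, and \eqref{sys} gives $R=1/\lambda$. This settles $d=1$.

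For $d\ge2$, dominated convergence shows that $R(x)$ and
$$\frac{\partial R(x)}{\partial\alpha_s}=-\int\frac{(1-\cos xp_1)(1-\cos sp_1)}{E^2}\,dp$$
are continuous in $(\alpha,\delta)\in(0,\infty)^n\times[0,\infty)$. The Jacobian is minus the Gram matrix of linearly independent functions, so it is invertible. The implicit function theorem gives a solution $\alpha$ for every small $\delta>0$.
\end{proof}

\subsection*{The operator $h(0)$}
We shall have $\cE_0=E$. Choose $\Lambda'\subset\Lambda$ with $m-1$ points and a number $\lambda'>\lambda$. Let $v=-\sum_{x\in\Lambda}\lambda_x\delta_x$, with $\lambda_x=\lambda'$ on $\Lambda'$ and $\lambda_x=\lambda$ on $\Lambda\setminus\Lambda'$.

Put $G_b(x)=\int\cos(xp_1)/(E+b)\,dp$. The off-diagonal entries of $E$ are non-positive, so the Neumann series gives $G_b(1)\ge G_1(1)>0$ for $0<b\le1$. By Lemma \ref{equi}, as $b\downarrow0$,
\begin{equation}\label{green}
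G_b(x)=G_b(1)+\lambda^{-1}\delta_{x,0}+o(1),\qquad|x|\le n .
\end{equation}
Hence the form \eqref{BS} with $F=E$ is
\begin{equation}\label{form}
B_b[\eta]=G_b(1)\Bigl|\sum_x\eta(x)\Bigr|^2+\sum_x\Bigl(\frac1\lambda-\frac1{\lambda_x}\Bigr)|\eta(x)|^2+o(1)\|\eta\|^2 .
\end{equation}
Its main part is non-negative, with kernel
$$Z=\Bigl\{\eta:\sum_x\eta(x)=0,\ \eta|_{\Lambda'}=0\Bigr\}$$
of dimension $r$ and codimension $m$. So $B_b$ has at least $m$ positive eigenvalues for small $b$, while $B_0=0$ on $Z$. Thus $N(0)=m$.

If each $\lambda_x$ is replaced by $\lambda_x+w(x)$ with $w>0$, then \eqref{form} is positive definite for small $b$. Together with \eqref{rank} this gives $M=n+1=m+r$.

If $d\ge3$ and $\eta\in Z$, then $\tilde f=\tilde\eta/E$ is square integrable. By \eqref{green}, $f=\eta/\lambda$ on $\Lambda$, so $(E+v)f=\eta-\eta=0$. Hence $\dim\Ker h(0)\ge r$, and Lemma \ref{count} gives equality.

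\subsection*{The splitting}
For a real function $\tau(p_1)=(1-\cos p_1)\sum_{j=1}^{n-1}\beta_j\sin jp_1$ put
$$\tau_j=\int\frac{(1-\cos p_1)\sin(jp_1)\,\tau(p_1)}{E(p)^2}\,dp .$$
The map $(\beta_j)_{j=1}^{n-1}\mapsto(\tau_j)_{j=1}^{n-1}$ is given by an invertible Gram matrix. So we can arrange that $\tau_1=\mu>0$ and $\tau_2=\dots=\tau_{n-1}=0$. For $n=1$ we simply have $\tau=0$.

Let $\sigma$ be the primitive of $\tau$ vanishing at $0$. It is a linear combination of the functions $1-\cos sp_1$, $1\le s\le n$, and $\sigma''(0)=0$. For small $\mu$ the functions
$$\varepsilon_1=\tfrac12E+\sigma,\qquad\varepsilon_2=\tfrac12E-\sigma$$
satisfy Hypothesis \ref{hyp}. They have the same positive definite Hessian at the origin.

\subsection*{The operator $h(k)$}
Let $k=2te_1$ with $t\ne0$ small. A minimum point of $\cE_k$ has the form $q=q_1e_1$, with $q_1\to0$ as $t\to0$. The equation $\partial_1\varepsilon_1(q)+\partial_1\varepsilon_2(q-k)=0$ then gives $q_1=t+O(t^3)$. By Taylor's formula,
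$$E_k(p)=E(p)+2t\tau(p_1)+\rho_t(p_1),$$
where $\rho_t$ is a trigonometric polynomial of degree at most $n$ with coefficients $O(t^2)$. The functions $E_k$, $E$ and $\tau$ vanish at $0$ together with their gradients. Hence $|\rho_t|\le Ct^2E$, and also $|\tau|\le CE$. For $\eta\in\C^\Lambda$ with $\sum_x\eta(x)=0$, we obtain from \eqref{green} that
\begin{equation}\label{first}
\int\frac{|\tilde\eta|^2}{E_k}\,dp=\frac{\|\eta\|^2}\lambda-2t\int\frac{|\tilde\eta|^2\tau}{E^2}\,dp+O(t^2)\|\eta\|^2 .
\end{equation}
Write $\tilde\eta=(1-e^{-\ri p_1})\sum_{j=0}^{n-1}\xi_je^{-\ri jp_1}$, where $\xi\in\C^n$ is arbitrary. Since $\tau$ is odd,
$$\int\frac{|\tilde\eta|^2\tau}{E^2}\,dp=2\ri\sum_{j,l}\tau_{l-j}\,\xi_j\overline{\xi_l}=-4\mu\im\sum_{j=0}^{n-2}\xi_j\overline{\xi_{j+1}} .$$
This form has the eigenvalues $4\mu\cos\frac{\pi j}{n+1}$, $1\le j\le n$, of which $\lfloor n/2\rfloor$ are positive and $\lfloor n/2\rfloor$ are negative.

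So for small $t\ne0$ there is a subspace of dimension $\lfloor n/2\rfloor$ on which \eqref{first} is smaller than $\|\eta\|^2/\lambda$ for $\eta\ne0$. If $\lambda'$ is close enough to $\lambda$, the form $B_0$ with $F=E_k$ is non-positive on this subspace. Therefore
$$N(k)\le n+1-\lfloor n/2\rfloor=\lfloor M/2\rfloor+1 .$$
Theorem \ref{main} gives equality.\qed

\section{Proof of Theorem \ref{opt}\,\textup{(ii)}}\label{AppB}

We first work in dimension one. Let $K\subset\T$ be the subgroup of order $Q$. For $f:K\to\R$ consider the Fej\'er interpolant
$$(\cI f)(p)=\sum_{u\in K}f(u)\Phi(p-u),\qquad\Phi(p)=\frac1Q\sum_{|s|<Q}\Bigl(1-\frac{|s|}Q\Bigr)e^{\ri sp}\ge0 .$$
Then $\cI f=f$ on $K$. The map $\cI$ preserves constants and non-negativity, and it commutes with translations by $K$. For $0<s<Q$ it sends $1-\cos sp$ to a convex combination of $1-\cos sp$ and $1-\cos(Q-s)p$.

\begin{lemma}\label{finite}
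Let $f\ge0$ on $K$, and let $\theta>0$ with $\theta\notin f(K)$. Put
$$F_L(p)=L|1-e^{\ri Qp}|^2+(\cI f)(p),\qquad v_L=-2\sqrt{L\theta}\;1_{\{0,\dots,Q-1\}} .$$
Then $\nu(F_L+v_L)=\#\{u\in K:f(u)<\theta\}$ for all large $L$.
\end{lemma}

\begin{proof}
In \eqref{BS} the values $\tilde\eta(u)$, $u\in K$, are arbitrary, and $\|\eta\|^2=Q^{-1}\sum_u|\tilde\eta(u)|^2$. Let $I_u=\{p:|p-u|\le\pi/Q\}$ and $b\ge0$. If $f(u)+b>0$, then $F_L+b\ge c_0(1+L(p-u)^2)$ on $I_u$ for $L\ge2$, with $c_0>0$ independent of $L$. The substitution $p=u+y/\sqrt L$ and dominated convergence give
$$2\sqrt{L\theta}\int_{I_u}\frac{|\tilde\eta|^2}{F_L+b}\,dp\longrightarrow\frac{|\tilde\eta(u)|^2}Q\sqrt{\frac\theta{f(u)+b}},\qquad L\to\infty .$$
If $\tilde\eta(u)=0$, the left-hand side is $O(L^{-1/2})$, whatever the value of $f(u)$.

Let $l=\#\{f<\theta\}$. For a small fixed $b>0$, the limit of $2\sqrt{L\theta}B_b$ has $l$ positive eigenvalues. On the subspace where $\tilde\eta$ vanishes on $\{f<\theta\}$, which has codimension $l$, the limit of $2\sqrt{L\theta}B_0$ is negative definite. The claim follows from \eqref{BS}.
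\end{proof}

\subsection*{The finite model}
Let $m\ge2$ and $j=\lfloor m/2\rfloor$. Choose $\lfloor(j-1)/2\rfloor$ distinct large primes $m_i$, $i\ge1$, and put $u_i=\pi-\pi/m_i$. The element $u_i$ has order $m_i$ in $\T$. If $j-1$ is odd, add $m_0=2$ and $u_0=\pi$. The set $S=\{\pm u_i\}$ then has $j-1$ points.

The $u_i$ generate a subgroup $\Gamma\cong\bigoplus_i\Z/m_i\Z$ of $\T$, on which we define
$$\gamma\Bigl(\sum_in_iu_i\Bigr)=\frac25\sum_i\frac{1-\cos(2\pi n_i/m_i)}{1-\cos(2\pi/m_i)} .$$
Thus $\gamma(0)=0$, $\gamma=\frac25$ on $S$, and $\gamma\ge\frac45$ elsewhere. Let $K=\{p:6p\in\Gamma\}$ and $k=\pi/3\in K$. On $K$ put
\begin{align*}
g_0(p)&=1-\cos p+\gamma(6p),\\
g_k(p)&=\frac{g_0(p)+g_0(p-k)}2-\frac14=\frac34-\frac{\sqrt3}2\cos\Bigl(p-\frac\pi6\Bigr)+\gamma(6p).
\end{align*}
Every character of $K$ has the form $e^{\ri sp}$, so $g_0$ is a non-negative combination of functions $1-\cos sp$.

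We compare $g_0$ and $g_k$ with the level $\frac35$ on each six-point fiber of the map $p\mapsto6p$.
\begin{itemize}
\item On the fiber over $0$, the values of $g_0$ are $0,\frac12,\frac12,\frac32,\frac32,2$. Those of $g_k$ are $0,0,\frac34,\frac34,\frac32,\frac32$.
\item A fiber over a point of $S$ is as close as we like to $\frac\pi6+\frac\pi3\Z$, since the primes are large. Up to a small error, $g_0$ equals $\frac75-\frac{\sqrt3}2=0.53\ldots$ twice and is at least $\frac75$ otherwise. Likewise $g_k$ equals $\frac{23}{20}-\frac{\sqrt3}2=0.28\ldots$ once and is at least $\frac{23}{20}-\frac{\sqrt3}4=0.71\ldots$ otherwise.
\item On all other fibers, $g_0\ge\frac45$ and $g_k\ge\frac{31}{20}-\frac{\sqrt3}2=0.68\ldots$
\end{itemize}
Consequently $\min g_k=0$, neither function takes the value $\frac35$, and
\begin{equation}\label{cnt}
\#\{g_0<\tfrac35\}=3+2(j-1)=2j+1,\qquad\#\{g_k<\tfrac35\}=2+(j-1)=j+1 .
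\end{equation}

\subsection*{The lattice model}
Take $\varepsilon_1=\varepsilon_2=\frac L2|1-e^{\ri Qp}|^2+\cI g_0$, which satisfies Hypothesis \ref{hyp}. Then
$$\cE_0=L|1-e^{\ri Qp}|^2+2\cI g_0,\qquad\cE_k=\tfrac12+L|1-e^{\ri Qp}|^2+2\cI g_k ,$$
and $\cE_{\min}(k)=\frac12$. Let $v=v_L$ with $\theta=\frac65$ and $L$ large. Lemma \ref{finite} and \eqref{cnt} give $N(0)=2j+1$ and $N(k)=j+1$.

For $d\ge2$, place $v$ on the first axis and add $\delta\sum_{i\ge2}(1-\cos p_i)$ to both dispersion relations. For $\delta=0$, each operator $h(k)-\cE_{\min}(k)$ is the orthogonal sum of the one-dimensional one and non-negative operators. The added term is non-negative and does not move the thresholds. So for small $\delta>0$ we still have $N(0)\ge2j+1\ge m$ and $N(k)\le j+1$.

Next, set $v$ equal to zero at one site after another. Each step lowers $N(0)$ by at most one and does not raise $N(k)$. We stop when $N(0)=m$.

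Finally, replace $v$ by $(1-t)v$, with $t>0$ so small that $N(0)$ is still $m$. For suitable $s$ and $\kappa$,
$$\cE_0+(1-t)v-\kappa\nabla_s^*\nabla_s\ge(1-t)(\cE_0+v).$$
Proposition \ref{bind} now gives $M\le m$, so $M=N(0)=m$. We still have $N(k)\le j+1=\lfloor M/2\rfloor+1$, and Theorem \ref{main} gives equality.\qed

\end{document}
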